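\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{Counting the visits of a rotation to shrinking targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta$ be any irrational, let $\psi$ be any non-increasing function, and let $s$ be uniformly distributed.
We show that the number of $n\le N$ with $\|n\theta-s\|<\psi(n)$ is almost surely an explicit sum of independent random variables, up to an error of essentially square root size.
We deduce a necessary and sufficient condition on $(\theta,\psi)$ for an asymptotic formula to hold for almost every $s$.
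When $n\psi(n)$ is non-increasing, we find the main term and the exact lower and upper limits from the continued fraction of $\theta$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\|t\|$ for the distance from $t$ to $\mathbb Z$. For an irrational $\theta$ and a non-increasing sequence $0<\psi(n)\le 1/2$, put
$$
R(N,s)=\#\{1\le n\le N : \|n\theta-s\|<\psi(n)\},\qquad \Psi(N)=2\sum_{n\le N}\psi(n).
$$
By a theorem of Kurzweil \cite{Ku}, the irrationals of bounded type are the only ones for which $\Psi(N)\to\infty$ always forces $R(N,s)\to\infty$ for almost every $s$.
For a general $\theta$ the answer depends on the denominators $q_k$ of its convergents.
When $\psi(n)=1/(n\varphi(n))$ with $\varphi$ increasing to infinity, D.~H.~Kim \cite{Kim} proved that $R(N,s)\to\infty$ almost everywhere exactly when
\begin{equation}\label{kim}
\sum_k\frac{\log\min(\varphi(q_k),q_{k+1}/q_k)}{\varphi(q_k)}=\infty
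\end{equation}
(see also \cite{Si}).
Fuchs and Kim \cite{FK} treated all non-increasing $\psi$, for which the condition is
$\sum_k\sum_{q_k\le n<q_{k+1}}\min(\psi(n),\|q_k\theta\|)=\infty$.
T.~Kim and Neckrasov \cite{KN} recently gave such a criterion for matrices, under a regularity assumption on $\psi$.

These results decide whether $R(N,s)$ is bounded, but do not give its size.
If $s$ is fixed and $\theta$ is typical, then $R=\Psi+O(\Psi^{1/2+\varepsilon})$ by a theorem of Schmidt \cite{Sch}.
For a fixed $\theta$, the relation $R\sim\Psi$ for almost every $s$ is the strong Borel--Cantelli property of the shrinking targets.
Chaika and Constantine \cite{CC} proved it, when $\Psi\to\infty$, in two cases: $\theta$ is of bounded type, or $n\psi(n)$ is non-increasing and $\theta$ satisfies an explicit condition of full measure.

In this paper we treat the counting problem for every irrational $\theta$ and every non-increasing $\psi$.
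Theorem~\ref{main} replaces $R$ by a sum $S$ of independent variables, with error $O(1+S^{1/2+\varepsilon})$. The exponent $1/2$ is optimal.
Theorem~\ref{crit} gives a necessary and sufficient condition for $R=b+o(\omega)$ almost everywhere, for any main term $b$ and any error term $\omega$ between $b^{1/2+\varepsilon}$ and $b$.
Theorem~\ref{khin} turns Kim's criterion into an exact statement about the number of solutions.
The main term there is a modification of the partial sums of \eqref{kim}, and it need not be asymptotic to $\Psi$.

Several classical ideas enter the proofs.
Approximating a lacunary sequence such as $q_ks \bmod 1$ by independent variables is a known device; see \cite{BP}.
The probabilistic part of Theorem~\ref{crit} is a variant of the strong law criteria in \cite{VN,Ma}, and we prove it by the stopping argument of \cite{HJ}.
In Theorem~\ref{khin} we remove the largest term of a sum, as Diamond and Vaaler \cite{DV} did for partial quotients; see \cite{AS} for trimmed ergodic sums over rotations.

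The results are stated in Section~\ref{sec2}.
Theorems~\ref{crit} and~\ref{khin} are deduced from Theorem~\ref{main} in Section~\ref{sec3}, and Theorem~\ref{main} is proved in Section~\ref{sec4}.

\section{Main Theorems}\label{sec2}

Let $0<\theta<1$ be irrational, with partial quotients $a_k$ and convergents $p_k/q_k$, where $q_0=1$. Write $q_k\theta-p_k=(-1)^k\eta_k$. We shall use
\begin{equation}\label{cf}
q_{k+2}\ge 2q_k,\qquad \frac1{q_{k+1}+q_k}<\eta_k<\frac1{q_{k+1}}.
\end{equation}
We extend $\psi$ to a continuous non-increasing function $[0,\infty)\to(0,1/2]$, and we allow $N$ to be real. Lebesgue measure is denoted by $\mu$ on the line or the circle, and by $|\cdot|$ in the plane.

Let $x_k$ be the solution of $x_k=q_k^2\psi(x_k)$. Then $x_0\le 1/2$ and $x_k$ increases to infinity. Put $J_k=(x_k,x_{k+1}]$.
For $I\subset J_k$ and $u\in\mathbb R/\mathbb Z$ define
$$
F_k(I,u)=\frac1{q_k}\int_I\#\{j\in\mathbb Z : |\eta_kx-u-j|<q_k\psi(x)\}\,dx .
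$$
Its mean over $u$ is $2\int_I\psi$.

\begin{theorem}\label{main}
For every irrational $\theta$ and every non-increasing $\psi$ there are uniformly distributed random variables $s,U_0,U_1,\dots$ in $\mathbb R/\mathbb Z$, on one probability space, with the following properties. The $U_k$ are independent, and the sum
$$
S(N)=\sum_{k\ge0}F_k\big(J_k\cap(0,N],U_k\big)
$$
satisfies almost surely, for every $\varepsilon>0$,
$$
R(N,s)=S(N)+O\Big(1+S(N)^{1/2}\log^{2+\varepsilon}\big(2+S(N)\big)\Big).
$$
\end{theorem}

In particular, $R(N,s)\to\infty$ almost everywhere if and only if $\sum_k\int_0^1\min(1,F_k(J_k,u))\,du=\infty$. This is the zero--one law of \cite{FK} in another form.

For the next theorem let $b$ and $\omega$ be positive, continuous, non-decreasing and unbounded, with
\begin{equation}\label{range}
b(N)^{1/2}\log^{2+\delta}b(N)\le\omega(N)\le b(N)
\end{equation}
for some $\delta>0$ and all large $N$. For $x_k\le x\le x_{k+1}$ put
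$$
Y_k(x,u)=F_k\big((x_k,x],u\big)-b(x)+b(x_k).
$$
Let $Y_k^\varepsilon(u)$ equal $Y_k(x_{k+1},u)$ if this has modulus at most $\varepsilon\omega(x_{k+1})$, and $0$ otherwise.
Let $\mathcal K_j=\{k: 2^{j-1}<\omega(x_{k+1})\le2^j\}$.

\begin{theorem}\label{crit}
We have $R(N,s)=b(N)+o(\omega(N))$ for almost every $s$ if and only if, for every $\varepsilon>0$ and both choices of sign,
\begin{gather}
\sum_k\mu\{u : |Y_k(x,u)|>\varepsilon\omega(x)\text{ for some }x\in J_k\}<\infty,\label{c1}\\
\sum_{j:\,\mathcal K_j\ne\emptyset}\ \max_{m\in\mathcal K_j}\ \inf_{t>0}\ e^{-6\varepsilon2^jt}\prod_{k\in\mathcal K_j,\ k\le m}\int_0^1e^{\pm tY_k^\varepsilon(u)}\,du<\infty.\label{c2}
\end{gather}
\end{theorem}

The choice $b(N)=\omega(N)=1+2\int_0^N\psi$ characterizes the pairs $(\theta,\psi)$ with the strong Borel--Cantelli property.

In the setting of \cite{Kim} the answer is simpler and more precise. Let $\varphi$ be positive and non-decreasing. Write $\varphi_k=\varphi(q_k)$ and $r_k=q_{k+1}/q_k$, and put
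$$
V_K=\sum_{k\le K}\frac{\log\min(r_k,2+\varphi_k)}{\varphi_k},\qquad
B_K=2\sum_{k\le K}\frac{\log\min(r_k,\varphi_kV_K^2)}{\varphi_k}.
$$
Only large $K$ will matter. Set $B(N)=B_K$ for $q_K\le N<q_{K+1}$.

\begin{theorem}\label{khin}
Let $\theta$ be any irrational and let $\psi(n)=1/(n\varphi(n))$ for large $n$.

(i) If $V_K$ is bounded, then $R(N,s)$ is bounded for almost every $s$.

(ii) If $V_K\to\infty$, then $R(N,s)/B(N)\to1$ in measure, and for almost every $s$
$$
\liminf_{N\to\infty}\frac{R(N,s)}{B(N)}=1,\qquad
\limsup_{N\to\infty}\frac{R(N,s)}{B(N)}=1+(1+\sqrt2)\kappa,
$$
where, with $\inf\emptyset=\infty$,
$$
\kappa=\inf\Big\{c>0 : \sum_{k:\ r_k>c^2\varphi_kB_k^2}\frac1{\varphi_kB_k}<\infty\Big\}.
$$
\end{theorem}

Thus, in case (ii), $R(N,s)$ is almost everywhere asymptotic to a function of $N$ alone if and only if $\kappa=0$. It is almost everywhere asymptotic to $\Psi(N)$ if and only if $\kappa=0$ and $B(N)\sim\Psi(N)$.
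When $\varphi\to\infty$, the condition $V_K\to\infty$ is \eqref{kim}. It is unchanged when $\varphi$ is multiplied by a constant, so Theorem~\ref{khin} contains the main theorem of \cite{Kim}.

\begin{remark}
(i) Let $\varphi(n)=\log(n+1)$ and $a_k=\lfloor k^\alpha\rfloor$ with $\alpha\ge1$. Then $\varphi_k\sim\alpha k\log k$, $B_K\sim(2/\alpha)\log K$ and $\kappa=0$. Hence $R(N,s)\sim(2/\alpha)\log\log N\sim\Psi(N)/\alpha$ for almost every $s$.

(ii) Let $\varphi=1$ and $a_k\sim(4ck\log k)^2$ with $c>0$. Then $B_K\sim4K\log K$, $B(N)\sim2\log N$ and $\kappa=c$. So $R/\Psi$ has lower limit $1$ and upper limit $1+(1+\sqrt2)c$ almost everywhere.
\end{remark}

\begin{remark}
For general $\psi$, no criterion for $R\sim\Psi$ can depend only on the order of magnitude of $\psi$.
Let $q_1\ge2$, $q_{k+1}\ge q_k^3$, and $\psi(n)=1/(2q_k)$ for $q_{k-1}^2<n\le q_k^2$. In this range $|n\theta-np_k/q_k|\le q_k^{-2}$.
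For almost every $s$ we have $\|q_ks-1/2\|>1/q_k$ for large $k$, and then the solutions in this range form one residue class modulo $q_k$. Hence $R\sim\Psi$.
For $\psi/2$, however, the range contains no solution if $\|q_ks\|>1/4+1/q_k$. Then $R(q_k^2,s)\le q_{k-1}^2=o(\Psi(q_k^2))$ on a set whose measure tends to $1/2$.
\end{remark}

\begin{remark}
The error in Theorem~\ref{main} cannot be replaced by $o(S^{1/2})$.
Let $\theta$ be of bounded type and $\psi(n)=1/(jN_j)$ for $N_{j-1}<n\le N_j$.
Then $(x_k/q_k)^2=x_k\psi(x_k)\to0$, so $\sup_uF_k(J_k,u)\to0$ by Proposition~\ref{lines} below. Hence $S(N)$ has mean $\Psi(N)+O(1)$ and variance $o(\Psi(N))$.
For large $j$, the increment $R(N_j,s)-R(N_{j-1},s)$ is the indicator of a set of measure about $2/j$.
If $N_j$ grows fast enough, then by equidistribution conditioning on the earlier increments changes this measure by at most $2^{-j}$.
The increments can then be coupled to agree eventually with independent ones, so $(R(N_j,s)-\Psi(N_j))/\Psi(N_j)^{1/2}$ is asymptotically standard normal.
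We do not claim that the power of the logarithm is optimal.
\end{remark}

The function $F_k$ has a geometric meaning. Put
\begin{gather*}
\Omega(I)=\{(x,y):x\in I,\ |y|<\psi(x)\},\\
v_k=(q_k,(-1)^k\eta_k),\qquad \ell_k(x,y)=\eta_kx-(-1)^kq_ky .
\end{gather*}
The lines $\ell_k\in u+\mathbb Z$ are parallel to $v_k$, and $F_k(I,u)$ is the length of their intersection with $\Omega(I)$, in units of the length of $v_k$.

\begin{proposition}\label{lines}
Let $I=(\alpha,\beta]\subset J_k$ and $h=\psi(\alpha)$.

(i) For every $u$ we have $\big|F_k(I,u)-|\Omega(I)|\big|\le\min(\beta/q_k,\,4hq_{k+1})$.

(ii) The set of $u$ for which one of the lines $\ell_k\in u+\mathbb Z$ meets $\Omega(I)$ has measure at most $\beta/q_{k+1}+2q_kh$.
\end{proposition}

\begin{proof}
The integrand defining $F_k$ is within $1$ of $2q_k\psi(x)$, which gives the first bound in (i).
Parametrizing the lines by $y$, we see that $\eta_kF_k(I,u)$ is the integral over $|y|<h$ of the number of lines through the horizontal section of $\Omega(I)$ at height $y$.
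This section is an interval, so that number is within $1$ of $\eta_k$ times its length. The error is at most $2h/\eta_k\le4hq_{k+1}$.
For (ii), note that $\ell_k(\Omega(I))$ lies in an interval of length $\eta_k\beta+2q_kh$.
\end{proof}

For $\lambda\ge2$ we split $J_k$ into a \emph{heavy} and a \emph{light} part:
$$
H_k(\lambda)=\{x\in J_k: x>\lambda q_k,\ \psi(x)\ge\lambda/q_{k+1}\},\qquad L_k(\lambda)=J_k\setminus H_k(\lambda).
$$
The heavy part is an interval. The light part consists of two possibly empty intervals, with $x\le\lambda q_k$ on the first and $\psi<\lambda/q_{k+1}$ on the second. Therefore
\begin{equation}\label{light}
F_k(L_k(\lambda),u)\le|\Omega(L_k(\lambda))|+5\lambda ,
\end{equation}
and the same holds for $L_k(\lambda)\cap(0,N]$.

\section{Conditions for the Schmidt type asymptotics}\label{sec3}

\begin{proof}[Proof of Theorem~\ref{crit}]
By Theorem~\ref{main} and \eqref{range}, if one of $R$ and $S$ is $O(b)$, then so is the other, and $R-S=o(\omega)$. We may therefore replace $R$ by $S$.
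Write $Y_k=Y_k(x_{k+1},U_k)$ and $Y^\varepsilon_k=Y^\varepsilon_k(U_k)$. For $x\in J_k$,
\begin{equation}\label{tele}
S(x)-b(x)=-b(x_0)+\sum_{i<k}Y_i+Y_k(x,U_k).
\end{equation}
Let $M_j$ be the largest modulus of a partial sum of $(Y_k^\varepsilon)_{k\in\mathcal K_j}$.

Assume \eqref{c1} and \eqref{c2}. By \eqref{c1}, almost surely for large $k$ we have $Y_k=Y_k^\varepsilon$, and $|Y_k(x,U_k)|\le\varepsilon\omega(x)$ on $J_k$.
Etemadi's inequality \cite[Theorem~22.5]{Bi} states that $\PP(\max_m|\Sigma_m|\ge3a)\le3\max_m\PP(|\Sigma_m|\ge a)$ for the partial sums $\Sigma_m$ of independent variables.
With Markov's inequality and \eqref{c2}, it gives $\sum_j\PP(M_j\ge18\varepsilon2^j)<\infty$.
Summing over $j$ in \eqref{tele}, we get $|S(x)-b(x)|\le73\varepsilon\omega(x)+O(1)$ almost surely. This holds for every $\varepsilon$.

Conversely, let $S-b=o(\omega)$ almost surely. The events in \eqref{c1} are independent, and only finitely many of them occur. So \eqref{c1} holds, and $Y_k=Y_k^\varepsilon$ eventually.
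Put $a=\varepsilon2^j$. Let $\pi_j$ be $2^{-j}$ plus the probability that some sum of consecutive $Y_k^\varepsilon$, $k\in\mathcal K_j$, has modulus greater than $a$.
For the same reason, $\sum_j\pi_j<\infty$.

The summands are bounded by $a$. Stopping at the first partial sum of modulus greater than $2(i-1)a$, we get $\PP(M_j>2ia)\le\pi_j^i$ by induction on $i$.
For $\pi_j\le1/4$ choose $t$ with $e^{-4at}=\pi_j$. The $j$-th term of \eqref{c2} is then at most
$$
e^{-6at}\,\EE e^{tM_j}\le\pi_j^{3/2}\sum_{i\ge0}\pi_j^{i}\,\pi_j^{-(i+1)/2}\le2\pi_j ,
$$
which proves \eqref{c2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{khin}]
Extend $\varphi$ continuously and monotonically, with $\varphi=\varphi(1)$ on $[0,1]$. We may take $\psi(x)=\min(1/2,1/(x\varphi(x)))$.
By Theorem~\ref{main} it suffices to prove the statements for $S$.
Write $X_k=F_k(J_k,U_k)$ and $X_k^\lambda=F_k(L_k(\lambda),U_k)$.
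We always take $\lambda\ge2+2/\varphi(1)$, so that $\lambda^2\varphi\ge\lambda(2+\varphi)$. Implied constants may depend on $\theta$ and $\varphi$.

\smallskip
\emph{Step 1: the main term.}
Let $B_K(\lambda)=2\sum_{k\le K}\varphi_k^{-1}\log\min(r_k,\varphi_k\lambda^2)$.
Each term lies between $2$ and $O(\log\lambda)$ times the corresponding term of $V_K$, and the terms of $V_K$ are bounded.
If $V_K\to\infty$, it follows that $B_K=B_K(V_K)$ is eventually non-decreasing and $\log B_K\sim\log V_K$. Comparing term by term, we also get
\begin{equation}\label{reg}
B_K(\lambda)\sim B_K\ \text{ if }\log\lambda\sim\log B_K,\qquad B_{K'}\sim B_K\ \text{ if }V_{K'}-V_K=O(1).
\end{equation}

\smallskip
\emph{Step 2: exceptional indices.}
Put $f_k=\varphi(x_k)$. For large $k$ we have $x_k=q_kf_k^{-1/2}$, and $\PP(X_k\ne0)\le3f_k^{-1/2}$ by Proposition~\ref{lines}(ii).
We claim that there is a set $\mathcal E$ of indices such that
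$$
\sum_{k\in\mathcal E}\big(f_k^{-1/2}+\varphi_k^{-1/2}\big)<\infty,\qquad f_k\sim f_{k+1}\sim\varphi_k\quad(k\to\infty,\ k\notin\mathcal E).
$$
This is clear if $\varphi$ is bounded. Otherwise $f_k\le\varphi_k$ for large $k$. Fix $\gamma>1$.
Along the indices with $f_{k+1}>\gamma f_k$, the numbers $f_k$ grow geometrically.
Next consider the indices with $\varphi_k>\gamma f_k$ and $\gamma^j\le f_k<\gamma^{j+1}$, where $j\ge1$.
If $k'<k$ are two of them, then $\varphi(q_{k'})>\varphi(x_k)$, so $q_{k'}>x_k>q_k\gamma^{-(j+1)/2}$. By \eqref{cf} there are $O_\gamma(j)$ such indices.
Thus $\sum f_k^{-1/2}$ converges over the set of $k$ with $\max(f_{k+1},\varphi_k)>\gamma f_k$.
The union of sufficiently remote tails of these sets, for $\gamma=1+1/m$, $m\ge1$, serves as $\mathcal E$.

Almost surely $X_k=0$ for all but finitely many $k\in\mathcal E$. These indices contribute $O(\log\lambda)$ to $B_K(\lambda)$, and a finite amount to the series defining $\kappa$.
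We therefore replace $X_k$ and $X_k^\lambda$ by $0$ for $k\in\mathcal E$, and estimates for a single $k$ below refer to $k\notin\mathcal E$.
After adding finitely many indices to $\mathcal E$, such $k$ are large, and $f_k,f_{k+1},\varphi_k$ are within a factor $2$ of each other.

\smallskip
\emph{Step 3: truncation.}
Let $d_k=\log(f_{k+1}/f_k)$, so that $\sum_kd_k/f_{k+1}<\infty$. We have $\int_{J_k}dx/x=\log r_k-d_k/2$ and
$$
\Big(\lambda q_k,\frac{q_{k+1}}{\lambda f_{k+1}}\Big]\subset H_k(\lambda)\subset\Big(\lambda q_k,\frac{q_{k+1}}{\lambda f_k}\Big].
$$
Hence
\begin{equation}\label{loglen}
\int_{L_k(\lambda)}\frac{dx}x=\log\min(r_k,f_k\lambda^2)+O(d_k).
\end{equation}
As $k\to\infty$, it follows that, uniformly in $\lambda$,
\begin{equation}\label{mean}
\EE X_k^\lambda=(2+o(1))\frac{\log\min(r_k,\varphi_k\lambda^2)}{\varphi_k}+O\Big(\frac{d_k}{f_{k+1}}\Big).
\end{equation}
By \eqref{light} and Proposition~\ref{lines}(ii),
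\begin{equation}\label{tail}
X_k^\lambda\ll\lambda,\qquad\PP(X_k\ne X_k^\lambda)\ll\frac1{\lambda\varphi_k}.
\end{equation}
Moreover $X_k=X_k^\lambda$ unless $r_k>f_k\lambda^2$, and
\begin{equation}\label{few}
\sum_{k\le K,\ r_k>f_k\lambda^2}\frac1{\varphi_k}\le\frac{B_K(\lambda)}{\log\lambda}.
\end{equation}
If $V_K$ is bounded, fix $\lambda$. Then $\sum\EE X_k^\lambda$ and $\sum\PP(X_k\ne X_k^\lambda)$ converge, which proves (i). From now on $V_K\to\infty$.

\smallskip
\emph{Step 4: removing the largest term.}
Let $S_K=\sum_{k\le K}X_k$ and $X_K^*=\max_{k\le K}X_k$. We show that
\begin{equation}\label{trim}
S_K-X_K^*\sim B_K\ \text{ almost surely},\qquad X_K^*/B_K\to0\ \text{ in probability}.
\end{equation}
Fix $\gamma>1$. For large $j$ let $K=K(j)$ be the first index with $B_K\ge\gamma^j$. Then $B_K\sim\gamma^j$ by \eqref{reg}. Take $\lambda=\gamma^jj^{-1/4}$ and $\lambda'=\gamma^jj^{-2}$.

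By \eqref{reg}, \eqref{mean} and \eqref{tail}, the sum $\sum_{k\le K}X_k^{\lambda'}$ has mean $\sim\gamma^j$ and variance $O(\gamma^{2j}j^{-2})$.
The difference $X_k^\lambda-X_k^{\lambda'}$ is non-negative and $O(\lambda)$. It vanishes unless $r_k>f_k\lambda'^2$, and its mean is $O(\varphi_k^{-1}\log j)$ by \eqref{loglen}.
By \eqref{few}, the sum of these differences has mean $O(\gamma^jj^{-1}\log j)$ and variance $O(\gamma^{2j}j^{-5/4}\log j)$.
Chebyshev's inequality and the Borel--Cantelli lemma now give $\sum_{k\le K}X_k^\lambda\sim\gamma^j$ almost surely.

By \eqref{tail} and \eqref{few}, $\sum_{k\le K}\PP(X_k\ne X_k^\lambda)\ll j^{-3/4}$. This gives the second part of \eqref{trim}.
By independence, the probability that $X_k\ne X_k^\lambda$ for two indices $k\le K$ is $O(j^{-3/2})$, which is summable. So almost surely
$$
S_{K(j)}-X^*_{K(j)}=\sum_{k\le K(j)}X_k^\lambda+O(\lambda)\sim\gamma^j.
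$$
Since $S_K-X_K^*$ is non-decreasing in $K$ and $\gamma>1$ is arbitrary, \eqref{trim} follows.

Consequently $S_K/B_K\to1$ in probability. Almost surely its lower limit is $1$ and its upper limit is $1+\limsup X_k/B_k$.

\smallskip
\emph{Step 5: the largest term.}
For real $v$ let
$$
g(v)=\mu\{t>0:|t-v|<1/t\}=\tfrac12\big(v+\sqrt{v^2+4}\big)-1_{\{v>2\}}\sqrt{v^2-4}.
$$
This function is continuous, $g(v)\asymp1/(1+|v|)$, and $\max g=g(2)=1+\sqrt2$.
For $f>0$ put $m_f=(q_k\eta_kf)^{-1/2}$. The substitution $x=q_km_ft$ gives
$$
G_f(u):=\frac1{q_k}\,\mu\Big\{x>0:|\eta_kx-u|<\frac{q_k}{xf}\Big\}=m_f\,g(fm_fu),
$$
and $r_k\le fm_f^2\le r_k+1$ by \eqref{cf}. For $|u|\le1/2$ we have
\begin{equation}\label{prof}
G_{f_{k+1}}(u)-O(1)\le F_k(J_k,u)\le G_{f_k}(u)+O(1).
\end{equation}
For the upper bound, only $O(1)$ integers $j\ne0$ contribute to $F_k$, each at most $G_{f_k}(u+j)\ll1$.
For the lower bound, the ranges $x\le x_k$ and $x>x_{k+1}$ contribute to $G_{f_{k+1}}(u)$ at most $x_k/q_k\ll1$ and $2/(\eta_kx_{k+1}f_{k+1})\ll1$.

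Let $c>\kappa$. If $r_k\le c^2\varphi_kB_k^2$, then $X_k\le(1+\sqrt2+o(1))cB_k$ by \eqref{prof}.
For the other $k$, \eqref{tail} with $\lambda$ a small multiple of $cB_k$ gives $\PP(X_k>cB_k)\ll_c1/(\varphi_kB_k)$, and these bounds have a finite sum.
So $\limsup X_k/B_k\le(1+\sqrt2)c$ almost surely.

Now let $0<c<\kappa$ and $0<a<1+\sqrt2$. Consider large $k$ with $r_k>c^2\varphi_kB_k^2$, and write $f=f_{k+1}$.
Then $\tau=acB_k/m_f\le a+o(1)$. So the set $\{g>\tau\}$ has measure $\gg_a1/\tau$ and lies in $|v|\ll1/\tau$.
It corresponds to a set of $u=v/(fm_f)$ in $[-1/2,1/2]$ of measure $\gg_{a,c}1/(\varphi_kB_k)$, on which $F_k(J_k,u)\ge acB_k-O(1)$.
These measures have an infinite sum, so $\limsup X_k/B_k\ge ac$ almost surely, by independence.
We conclude that $\limsup X_k/B_k=(1+\sqrt2)\kappa$.

\smallskip
\emph{Step 6: return to $S(N)$.}
Let $q_K\le N<q_{K+1}$ and $N\in J_{K'}$. Up to an almost surely bounded error, $S_{K'-1}\le S(N)\le S_{K'}$, with equality on the right at $N=x_{K'+1}$.
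By \eqref{reg} it remains to check that $V_{K'}-V_K=O(1)$.
If $\varphi$ is bounded, then $x_k\asymp q_k$ and $K'-K=O(1)$.
Otherwise, for large $N$, we have $K'\ge K$ and $q_{K'}\le N\varphi(N)^{1/2}$.
So there are $O(\log\varphi(N))$ indices $K<k\le K'$. Each has $\varphi_k\ge\varphi(N)$, whence $V_{K'}-V_K\ll\varphi(N)^{-1}\log^2\varphi(N)\ll1$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec4}

In this section implied constants are absolute, except in almost sure statements.
Let $\Lambda=\{(n,n\theta-p):n,p\in\mathbb Z\}$. For $E\subset\mathbb R^2$ let $\nu(E,z)$ be the number of points of $\Lambda+z$ in $E$.
If $z$ is uniform modulo $\Lambda$, then $\EE\nu(E,z)=|E|$.

The vectors $v_{i-1},v_i$ form a basis of $\Lambda$, where $v_{-1}=(0,-1)$. After the area preserving map $(x,y)\mapsto(x/q_i,q_iy)$ they have bounded length.
Hence every axis-parallel rectangle $P$ of width $W$ and height $H$ satisfies
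\begin{equation}\label{rect}
\nu(P,z)=WH+O(1+W/q_i+Hq_i)\qquad\text{for all $z$ and all }i\ge0.
\end{equation}

We first construct the random variables. Let $\xi,Z_0,Z_1,\dots$ be independent, with $\xi$ uniform in $(-1,0]$ and each $Z_i$ uniform in $[-1/2,1/2]$. Put
\begin{gather*}
s_k=\sum_{i\le k}\frac{Z_i}{q_i},\qquad s=\lim_k s_k,\qquad z^{(k)}=(\xi,-s_k),\qquad z=(\xi,-s),\\
U_k=\ell_k(z^{(k)})\bmod1 .
\end{gather*}
Each $U_k$ is $\pm Z_k$ plus a function of $\xi,Z_0,\dots,Z_{k-1}$. So the $U_k$ are independent and uniform.
Since $q_0=1$, conditionally on $(Z_i)_{i\ge1}$ the point $z$ is uniform modulo $\Lambda$, and $s$ is uniform modulo $1$.

The vector $v_k$ is primitive and $\ell_k(\Lambda)=\mathbb Z$. Therefore, for $I\subset J_k$,
\begin{equation}\label{avg}
F_k(I,U_k)=\int_0^1\nu\big(\Omega(I),z+w_k(t)\big)\,dt,\qquad w_k(t)=z^{(k)}-z+tv_k .
\end{equation}
The shift $w=w_k(t)$ depends only on $t$ and $(Z_i)_{i>k}$. By \eqref{cf} its coordinates satisfy
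\begin{equation}\label{shift}
|w_1|\le q_k,\qquad|w_2|\le3/q_{k+1}.
\end{equation}

Let $\widetilde R(N)=\nu(\Omega((x_0,N]),z)$. It differs from $R(N,s)$ by at most
$$2+\#\{n\ge1:\psi(n)\le\|n\theta-s\|<\psi(n-1)\},$$
which has finite mean. So it is enough to compare $\widetilde R$ with $S$. For $I\subset J_k$ put
$$
D(I)=\nu(\Omega(I),z)-F_k(I,U_k),\qquad D^*(I)=\sup_x|D(I\cap(0,x])|.
$$
The next lemma is the main estimate. Its second bound is an area, however large $a_{k+1}$ may be.

\begin{lemma}\label{block}
Let $I=(\alpha,\beta]\subset J_k$ and $h=\psi(\alpha)$. Then
$$
\EE D^*(I)\ll q_kh+\beta/q_{k+1},\qquad\EE D^*(I)^2\ll\alpha h+|\Omega(I)|.
$$
\end{lemma}

\begin{proof}
Write $q=q_k$, $Q=q_{k+1}$, $\Omega=\Omega(I)$ and $A=\alpha h+|\Omega|$. Since $I\subset J_k$,
\begin{equation}\label{sq}
(qh)^2\le\alpha h\le A,\qquad(\beta/Q)^2\le\beta\psi(\beta)\le A.
\end{equation}
By \eqref{avg} and Jensen's inequality, we may fix $w$ satisfying \eqref{shift}, take $z$ uniform, and replace $F_k(\,\cdot\,,U_k)$ by $\nu(\Omega(\,\cdot\,),z+w)$.

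Let $\Delta=\Omega\,\triangle\,(\Omega-w)$. A point of $\Lambda+z$ contributes to the difference at time $x$ only if it lies in $\Delta$, or lies in $\Omega$ with abscissa within $q$ of $x$. By \eqref{rect},
$$
D^*(I)\ll\nu(\Delta,z)+(1+qh)1_{\{\nu(\Omega,z)>0\}}.
$$
The event $\nu(\Omega,z)>0$ has probability at most $\min(1,|\Omega|,\beta/Q+2qh)$, by Proposition~\ref{lines}(ii). With \eqref{sq}, this shows that the last term obeys both bounds.

We have $\Delta\subset\Delta_1\cup\Delta_2$, where
$$
\Delta_1=\Omega\,\triangle\,(\Omega-(w_1,0)),\qquad\Delta_2=(\Omega-(w_1,0))\,\triangle\,(\Omega-w).
$$
For $|y|<h$ the horizontal section of $\Omega$ is an interval with endpoints $\alpha$ and $\beta(y)$, and $\int_{-h}^h\beta(y)\,dy\le2A$.
The section of $\Delta_1$ at height $y$ has measure at most $2q$ and lies to the left of $\beta(y)+q$.
For $x\in I$, the vertical section of $\Delta_2$ at $x-w_1$ has measure at most $6/Q$ and lies in $|y|\le\psi(x)+3/Q$. In particular,
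\begin{equation}\label{area}
|\Delta|\ll\min(|\Omega|,\ qh+\beta/Q),
\end{equation}
which proves the first bound.

For the second bound, cut $I$ at the point where $x=qQ\psi(x)$. Neither piece has a larger value of $A$, so it suffices to treat the two cases below.
In both we use two facts: each point of $\Delta$ is within $q$ horizontally and $3/Q$ vertically of a point of $\partial\Omega$, and $\partial\Omega$ consists of four monotone arcs.

Suppose that $x\le qQ\psi(x)$ on $I$. Then $\beta/Q\le qh$.
The part of $\Delta$ with abscissa at most $x$ is covered by $O(1+qh+(x-q)_+/q)$ rectangles of size $q\times q^{-1}$. Each holds $O(1)$ points of $\Lambda+z$, by \eqref{rect}.
Counting each pair of points at its rightmost member, we get
\begin{align*}
\EE\nu(\Delta,z)^2&\ll(1+qh)|\Delta|+\iint_{\Delta_1\cup\Delta_2}\frac{(x-q)_+}q\,dx\,dy\\
&\ll|\Omega|+(qh)^2+\int_{-h}^h\beta(y)\,dy+\int_I\frac{x}{qQ}\,dx\ll A .
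\end{align*}

Suppose that $x\ge qQ\psi(x)$ on $I$. Then $qh\le\alpha/Q\le\beta/Q$.
The part of $\Delta$ within distance $|y|$ of the horizontal axis is covered by $O(1+\beta/Q+Q(|y|-3/Q)_+)$ rectangles of size $Q\times Q^{-1}$. Again each holds $O(1)$ points.
Counting each pair at the member farther from the axis, we get
\begin{align*}
\EE\nu(\Delta,z)^2&\ll(1+\beta/Q)|\Delta|+Q\iint_{\Delta_1\cup\Delta_2}(|y|-3/Q)_+\,dx\,dy\\
&\ll|\Omega|+(\beta/Q)^2+qQh^2+\int_I\psi\ll A.\qedhere
\end{align*}
\end{proof}

The following lemma plays the role of the Denjoy--Koksma estimate in \cite{Kim,FK}.

\begin{lemma}\label{cov}
Let $I\subset J_l$ and $I'\subset J_k$ be intervals, with $I\subset(0,\beta]$ and $\psi\le h$ on $I'$. For every $i\ge0$,
$$
|\EE D(I)D(I')|\ll\beta h+\frac\beta{q_i}|\Omega(I')|+q_ih|\Omega(I)|.
$$
\end{lemma}

\begin{proof}
Let $I'_y$ be the horizontal section of $\Omega(I')$ at height $y$, and let $P(x,y)$ be the rectangle $(I'_y-x)\times(y-\psi(x),y+\psi(x))$. For fixed $w,w'$ and uniform $z$,
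\begin{align*}
\EE\,\nu(\Omega(I),z+w)\,\nu(\Omega(I'),z+w')&=\sum_{v\in\Lambda+w'-w}|(\Omega(I)+v)\cap\Omega(I')|\\
&=\int_I\int_{-h}^h\nu(P(x,y),w'-w)\,dy\,dx .
\end{align*}
By \eqref{rect} this is $|\Omega(I)||\Omega(I')|$ plus an error of the stated size.
By \eqref{avg}, $\EE D(I)D(I')$ is a signed sum of four averages of such expressions, and the main terms cancel.
\end{proof}

The typical size of $S(N)$ may be much smaller than its mean, so we measure it by a truncated area.
Let $\psi_\lambda=\lambda/q_{k+1}$ on $H_k(\lambda)$ for each $k$, and $\psi_\lambda=\psi$ elsewhere.
Then $\psi_\lambda\le\psi$, and $\psi_\lambda$ is non-increasing on each $J_k$. Put $T_\lambda(N)=2\int_0^N\psi_\lambda$.

\begin{lemma}\label{max}
Let $\lambda\ge2$ and $T_\lambda(N)\le\lambda^2$. There is an absolute $c>0$ such that, for $t\ge1$,
\begin{equation}\label{maxi}
\PP\Big(\sup_{x\le N}|\widetilde R(x)-S(x)|>t\lambda\Big)\ll\frac1t+\frac{\log^3\lambda}{t^2}+\lambda e^{-ct}.
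\end{equation}
If $T_\lambda(N)=\lambda^2$, then also $\PP(S(N)<\lambda^2/2)\ll1/\lambda$.
\end{lemma}

\begin{proof}
In this proof $J_k$, $H_k=H_k(\lambda)$ and $L_k=L_k(\lambda)$ are intersected with $(0,N]$. Put
$$
\rho_k=\frac{\min(x_k,N)}{q_k},\qquad m_k=2\int_{J_k}\psi_\lambda,\qquad A_k=m_k+\rho_k^2+\rho_{k+1}^2 .
$$
On $(0,q_k\rho_k]$ we have $\psi\ge\psi(x_k)\ge\rho_k/q_k$, and so $\psi_\lambda\ge\min(\rho_k,\lambda)/q_k$.
Thus $2\rho_k\min(\rho_k,\lambda)\le\lambda^2$, which forces $\rho_k\le\lambda$. It follows that the sets
\begin{equation}\label{tri}
\{(x,y):0<x\le q_k\rho_k,\ \ x/(4q_k^2)<|y|<x/q_k^2\}
\end{equation}
lie in $\{0<x\le N,\ |y|<\psi_\lambda(x)\}$. They have areas $3\rho_k^2/4$, and by \eqref{cf} no point lies in three of them. Hence
\begin{equation}\label{sumA}
\sum_kA_k\ll\lambda^2 .
\end{equation}

From now on we consider only $k$ with $x_k<N$. Then $\psi(x_k)=\rho_k/q_k$, and by monotonicity $x\psi_\lambda(x)\le\rho_k^2+m_k\le A_k$ on $J_k$.
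If $H_k=(\alpha,\beta]$ is not empty, then $\alpha=\lambda q_k$, so both $\lambda q_k\psi(\alpha)$ and $\lambda\beta/q_{k+1}$ are at most $A_k$.
Lemma~\ref{block}, applied to $H_k$ and to the two intervals of $L_k$, now gives
\begin{equation}\label{HL}
\EE D^*(H_k)\ll A_k/\lambda,\qquad\EE D^*(L_k)^2\ll A_k .
\end{equation}

For $l<k$ apply Lemma~\ref{cov} to the intervals of $L_l$ and $L_k$, with $\beta=q_{l+1}\rho_{l+1}$, $h=\rho_k/q_k$ and $i=\lfloor(k+l+1)/2\rfloor$. We get
$$
|\EE D(L_l)D(L_k)|\ll\rho_{l+1}\rho_k\frac{q_{l+1}}{q_k}+\rho_{l+1}A_k\frac{q_{l+1}}{q_i}+\rho_kA_l\frac{q_i}{q_k}\ll\frac{\lambda(A_l+A_k)}{2^{(k-l)/4}}.
$$
By \eqref{HL} the left side is also $O(A_l+A_k)$. So, for any set $G$ of indices,
\begin{equation}\label{var}
\EE\Big(\sum_{k\in G}D(L_k)\Big)^2\ll\log\lambda\sum_{k\in G}A_k .
\end{equation}

By \eqref{sumA} we can divide the indices into $O(\lambda)$ groups of consecutive ones, so that each group $G$ is a single index or has $\sum_{k\in G}A_k\le\lambda$.
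Let $M$ be the maximum of $|\sum_{k\le K}D(L_k)|$ over the last indices $K$ of the groups.
Each of these sums is made up of $O(\log\lambda)$ dyadic blocks of groups, and each group lies in $O(\log\lambda)$ dyadic blocks. As in the Rademacher--Menshov inequality, \eqref{var} gives
\begin{equation}\label{RM}
\EE M^2\ll\lambda^2\log^3\lambda .
\end{equation}

For a group $G$ with more than one index, let $W_G=\sum_{k\in G}F_k(L_k,U_k)$.
By \eqref{light} this is a sum of independent variables with values in $[0,6\lambda]$, and its mean is at most $\lambda$.
Since $e^y\le1+2y$ on $[0,1]$, we have $\EE e^{W_G/(6\lambda)}\le2$. Thus
\begin{equation}\label{WG}
\PP(W_G>t\lambda)\le2e^{-t/6}.
\end{equation}
The contributions of the light parts to $\widetilde R(x)$ and to $S(x)$ are both non-decreasing in $x$. Within such a group they therefore differ by at most $M+W_G$. Altogether,
$$
\sup_{x\le N}|\widetilde R(x)-S(x)|\le M+\max_GW_G+\max_kD^*(L_k)+\sum_kD^*(H_k).
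$$
Now \eqref{maxi} follows from \eqref{sumA}, \eqref{HL}, \eqref{RM}, \eqref{WG} and Markov's inequality.

For the last assertion, let $\widetilde F_k$ be $F_k(J_k,U_k)$ with $\psi_\lambda$ in place of $\psi$ in the integrand.
These variables are independent and non-negative, they have means $m_k$, and $\sum\widetilde F_k\le S(N)$.
The proof of Proposition~\ref{lines}(i) uses only monotonicity. Applied on both sides of $\lambda q_k$, it gives $|\widetilde F_k-m_k|\le5\lambda$.
So $\widetilde F_k$ has variance at most $5\lambda\,\EE|\widetilde F_k-m_k|\le10\lambda m_k$.
Since $\lambda^2-1/2\le\sum m_k\le\lambda^2$, Chebyshev's inequality completes the proof.
\end{proof}

We can now prove Theorem~\ref{main}. Suppose first that $T_{2^j}(\infty)\le4^j$ for some $j\ge1$.
Letting $N\to\infty$ and then $t\to\infty$ in \eqref{maxi}, we see that $\widetilde R-S$ is almost surely bounded.

Otherwise, define $N_j$ for each $j\ge1$ by $T_{2^j}(N_j)=4^j$. Then $N_j\ge4^j$.
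Apply Lemma~\ref{max} with $\lambda=2^j$ and $t=j^{2+\varepsilon}$. The resulting probabilities are summable, so almost surely, for large $j$,
$$
\sup_{x\le N_j}|\widetilde R(x)-S(x)|\le2^jj^{2+\varepsilon},\qquad S(N_j)\ge4^j/2 .
$$
For large $N$ let $j$ be the least index with $N\le N_j$. Then $S(N)\ge S(N_{j-1})\ge4^j/8$, and hence
$$
|\widetilde R(N)-S(N)|\le2^jj^{2+\varepsilon}\ll S(N)^{1/2}\log^{2+\varepsilon}S(N).
$$
This proves Theorem~\ref{main}. \qed

\end{document}
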